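\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}
\newcommand{\N}{\mathbb N}
\newcommand{\sm}{\setminus}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\claim}[2]{\begin{equation}\label{#1}
  \begin{minipage}[c]{0.85\textwidth}\em #2\end{minipage}\end{equation}}

\title{Twins of scattered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A graph is scattered if it contains no subdivision of the infinite binary
  tree. We show that a scattered graph with a twin, that is, a non-isomorphic
  graph with which it is mutually embeddable, has infinitely many twins. This
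  extends the known theorems for rayless graphs and for scattered trees, and
  it holds in no larger minor-closed class. A countable scattered graph has
  $0$, $\aleph_0$ or $2^{\aleph_0}$ twins.
\end{abstract}

\section{Introduction}

Two infinite graphs can embed in each other without being isomorphic. Such
graphs are called \emph{weak twins} if they embed in each other as subgraphs,
and \emph{strong twins} if they do so as induced subgraphs. Twins are always
counted up to isomorphism.

Bonato and Tardif~\cite{BT} conjectured that a tree that is twinned with
another tree is twinned with infinitely many. Bonato, Bruhn, Diestel and
Spr\"ussel~\cite{BBDS} proved such an alternative for rayless graphs, and
Laflamme, Pouzet and Sauer~\cite{LPS} proved it for the trees that contain no
subdivision of the infinite binary tree~$T_2$.

Call a graph \emph{scattered} if it has no subdivision of $T_2$ as a subgraph
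or, equivalently, no $T_2$ minor. Our main result contains both these
theorems.

\begin{theorem}\label{mainthm}
  Let $G$ be a scattered graph of any cardinality, and let `twin' have either
  of its two meanings.
  \begin{enumerate}
  \item If $G$ has a twin, then it has infinitely many.
  \item If $G$ is connected and has a connected twin, then it has infinitely
    many connected twins.
  \end{enumerate}
\end{theorem}

Thomass\'e conjectured that a countable relational structure is mutually
embeddable with $1$, $\aleph_0$ or $2^{\aleph_0}$ structures;
see~\cite{ALTW}. We verify this for scattered graphs.

\begin{theorem}\label{countthm}
  For either meaning of `twin', a countable scattered graph has $0$,
  $\aleph_0$ or $2^{\aleph_0}$ twins. If it is connected, then the number of
  its connected twins also has one of these values.
\end{theorem}

Both conjectures are false in general. Abdi Kalow, Laflamme, Tateno and
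Woodrow~\cite[Theorem~1]{ALTW} constructed a locally finite tree $T$ that has
exactly one strong twin, which is again a tree. As every countable tree is a
minor of~$T_2$, Theorem~\ref{mainthm} is best possible in the following sense.

\begin{corollary}
  The assertions of Theorem~\ref{mainthm} hold for all graphs in a
  minor-closed class if and only if that class does not contain~$T_2$.
\end{corollary}

The tree $T$ refutes three of the four assertions for arbitrary graphs. For
the fourth, the weak version of~(i), add $\aleph_1$ isolated vertices to~$T$.
Since $T$ has no disconnected strong twin, every vertex of $T$ outside a copy
of $T$ in $T$ has a neighbour in that copy, so no two such vertices are
adjacent. Hence a weak twin of our forest consists of $\aleph_1$ isolated
vertices and a tree twinned with~$T$, and there is just one such graph.

It is asked in~\cite{BBDS} whether a connected rayless graph can have
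disconnected strong twins but no connected ones. It can: join one vertex to
$\aleph_1$ leaves and to one end of each of $\aleph_0$ disjoint edges. This
tree has no connected twin, but deleting a vertex of degree~$2$ produces a
strong twin.

\medbreak
The papers~\cite{BBDS} and~\cite{LPS} are the closest to this one. From the
first we take the induction on a rank and the treatment of the components
left by a finite kernel (Lemma~\ref{sum}). From the second we take the plan of
studying the ends of largest rank, and the idea that a non-periodic end along
which the graph can be shifted yields uncountably many twins. Our
Lemma~\ref{dynamics} is an analogue of Halin's classification~\cite{Halin73}
of the self-embeddings of a tree; see also Hamann~\cite{Hamann}. The
difficulties that are new for graphs are that embeddings can shorten
distances, that the smallest separators of an end can cross, and that an
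embedding need not respect the parts into which such separators cut the graph.
In other related work, Tyomkyn~\cite{Tyomkyn} proved the alternative for
rooted trees, and Wu and Lu~\cite{WuLu} obtained the analogue of
Theorem~\ref{countthm} for countable trees under the topological minor
relation.

\medskip
Section~\ref{ranksec} describes the structure of scattered graphs and of their
self-embeddings. The two theorems are proved in Section~\ref{proofs}.

\section{A rank function for scattered graphs}\label{ranksec}

We use the terminology of~\cite{Diestel}. Graphs are simple, and `almost all'
means `all but finitely many'. In this section an \emph{embedding} is an
injective homomorphism. Two graphs, isomorphic or not, are \emph{siblings} if
each embeds in the other.

For an end $\omega$ of $G$ and a finite set $Y\subseteq V(G)$, let
$C(Y,\omega)$ be the component of $G-Y$ in which $\omega$ \emph{lives}, the one
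containing tails of its rays. A vertex $v$ \emph{dominates} $\omega$ if
$v\in C(Y,\omega)$ whenever $v\notin Y$. The \emph{degree} $d(\omega)$ is the
supremum of the sizes of sets of disjoint $\omega$-rays. An end of infinite
degree forces a subdivided hexagonal quarter grid~\cite{Halin65}, and an end
with infinitely many dominating vertices forces a subdivided infinite complete
graph. Both contain a subdivision of~$T_2$. So in a scattered graph every end
has finite degree and finitely many dominating vertices.

Suppose that $y\in Y$ does not dominate $\omega$, say
$y\notin Y_y\cup C(Y_y,\omega)$ with $Y_y$ finite. If we replace $y$ in $Y$ by
$Y_y\cap C(Y,\omega)$, then every $\omega$-ray whose last vertex in $Y$ is $y$
meets the new set. Thus:
\claim{push}{any vertices of $Y$ that do not dominate $\omega$ can be replaced
by finitely many vertices of $C(Y,\omega)$ so that the new set $Y'$ satisfies
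$C(Y',\omega)\subseteq C(Y,\omega)$.}
We deduce the following.
\claim{sep}{If a connected subgraph $D$ contains no $\omega$-ray and no vertex
dominating~$\omega$, then it avoids $Y\cup C(Y,\omega)$ for some finite~$Y$.}
Indeed, suppose there are infinitely many disjoint paths from $D$ to an
$\omega$-ray. By the star-comb lemma~\cite[Lemma~8.2.2]{Diestel}, infinitely
many of their first vertices are the teeth of a comb or the leaves of a
subdivided star in~$D$. This gives an $\omega$-ray or a dominating vertex
in~$D$. So $D$ avoids some $C(Y,\omega)$, and we apply~\eqref{push} to the
vertices of $Y$ in~$D$.

Our rank combines Schmidt's rank of rayless graphs~\cite{Schmidt}, which it
extends, with the idea behind Jung's order of ends~\cite{Jung}.

\begin{definition}
  Finite graphs have rank~$0$. The \emph{rank} $\rk(G)$ of an infinite
  scattered graph $G$ is defined recursively as the least ordinal $\alpha>0$
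  for which there are a finite set $X$ of vertices and a finite set $\Omega$
  of ends of $G$ such that every connected subgraph of $G-X$ that contains no
  ray of an end in $\Omega$ has rank less than~$\alpha$. We then call
  $(X,\Omega)$ a \emph{witness} for~$G$.
\end{definition}

For example, the infinite star and the infinite ladder have rank~$1$.
Attaching a new ladder at every vertex of a ladder gives a graph of rank~$2$.

\begin{lemma}\label{rank}
  Every scattered graph $G$ has a rank. Moreover:
  \begin{enumerate}
  \item no subgraph of $G$ has larger rank than $G$;
  \item if $Y$ is finite and $G-Y$ is a disjoint union of finitely many
    graphs of rank at most~$\beta$, then $\rk(G)\le\beta$;
  \item there is a finite bound on the number of disjoint connected subgraphs
    of rank $\rk(G)$ in~$G$. In particular, if $G$ is connected, then it does
    not contain two disjoint copies of itself.
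  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $(X,\Omega)$ be a witness for $G$, and let $H\subseteq G$. As degrees
  are finite, only finitely many ends of $H$ are contained in ends
  from~$\Omega$. Together with $X\cap V(H)$ they show that $H$ has a rank, at
  most that of~$G$. For~(ii), take the union of witnesses for the infinite
  summands, and add $Y$ and the vertices of the finite summands. In~(iii), a
  bound is $|X|+\sum_{\omega\in\Omega}d(\omega)$, or $|G|$ if $G$ is finite;
  and two disjoint copies of $G$ in $G$ would yield arbitrarily many.

  Suppose that $G$ has no rank. Then for every finite $Y$ some component of
  $G-Y$ has none. Suppose this component is always unique. It then shrinks as
  $Y$ grows, and every such choice of components has the form
  $Y\mapsto C(Y,\omega)$ for an end~$\omega$~\cite{DK}. By~\eqref{sep}, the
  end $\omega$ and its dominating vertices show that $G$ has a rank after all.

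  So every connected scattered graph without a rank has a finite set of
  vertices whose deletion leaves two components without a rank. We may enlarge
  this set so that it is connected and contains any prescribed vertex.
  Repeating this in both components, each time prescribing a neighbour of the
  previous set, we obtain a $T_2$ minor, a contradiction.
\end{proof}

Let $G$ have rank $\alpha>0$. If $(X,\Omega)$ and $(X',\Omega')$ are witnesses,
then so is $(X\cap X',\Omega\cup\Omega')$. To see this, let $D$ be a connected
subgraph that avoids $X\cap X'$ and has no ray from $\Omega\cup\Omega'$; we may
assume that it meets $X\cup X'$. Every component of $D-(X\cup X')$ lies in a
component of $D-X$ that meets $X'$ or in a component of $D-X'$ that meets~$X$.
These are finitely many graphs of rank less than~$\alpha$, so $\rk(D)<\alpha$
by Lemma~\ref{rank}. Hence there is a least set $X$ that occurs in a witness.

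Call an end $\omega$ a \emph{top end} if every $C(Y,\omega)$ has
rank~$\alpha$. A top end belongs to every witness, so there are only finitely
many. The \emph{kernel} $K(G)$ is the finite set consisting of the least $X$
and all vertices that dominate a top end. We call $G$ \emph{pure} if it is
connected and $K(G)=\emptyset$.

\begin{lemma}\label{kernel}
  Let $G$ be scattered of rank $\alpha>0$.
  \begin{enumerate}
  \item An embedding of $G$ in a sibling $H$ maps $K(G)$ onto $K(H)$ and
    induces a degree-preserving bijection between the top ends.
  \item Every component of $G-K(G)$ is pure or has rank less than $\alpha$.
  \item If $G$ is pure and $Y$ is finite, then every component of $G-Y$ in
    which no top end lives has rank less than~$\alpha$. In particular, $G$ has
    a top end.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Under an embedding between graphs of equal rank, witnesses pull back to
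  witnesses, top ends go to top ends, and domination is preserved. So the
  kernel is mapped into the kernel. This gives~(ii) and the first part of~(i).
  The degrees of the ends mapped to a given end sum to at most its degree.
  Hence the sum of the degrees of the top ends is the same in $G$ and~$H$, and
  the maps between their top ends are surjective in both directions. This
  implies~(i).

  For~(iii), let $D$ be the component and $(\emptyset,\Omega)$ a witness.
  Choose a finite $Y'\supseteq Y$ that meets $D$ so that $C(Y',\omega)$ has
  rank less than $\alpha$ for all $\omega\in\Omega$ that live in~$D$. Delete
  these graphs $C(Y',\omega)$ from~$D$. What remains has no ray from $\Omega$,
  and it has only finitely many components, since each meets~$Y'$. Now apply
  Lemma~\ref{rank}.
\end{proof}

For the rest of this section let $G$ be pure of rank~$\alpha$. For every top
end $\omega$ choose $d(\omega)$ disjoint $\omega$-rays. Choose a finite
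connected set $O$ of vertices, the \emph{base}, that meets all these rays and
separates the top ends from each other. Shorten the rays so that only their
first vertices lie in~$O$.

An \emph{$\omega$-gate}, for a top end $\omega$, is a set $S$ of at most
$d(\omega)$ vertices outside $O$ that meets every $\omega$-ray starting
in~$O$. It consists of exactly one vertex from each chosen $\omega$-ray. Put
$C(S):=C(S,\omega)$, and let $L(S)$ be the component of $G-S$
containing~$O$. Every vertex of $S$ has a neighbour in both, so $G-L(S)$ and
$G-C(S)$ are connected. Note that $G-S$ may have many further components.

\begin{lemma}\label{gates}
  Every top end has infinitely many gates, and every vertex lies in only
  finitely many.
\end{lemma}

\begin{proof}
  Let $\omega$ be a top end and $d=d(\omega)$. The first assertion is a
  standard consequence of Menger's theorem. Let $T_0\supseteq O$ be finite.
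  By~\eqref{push} there are finite sets $T_{n+1}\subseteq C(T_n,\omega)$ with
  $C(T_{n+1},\omega)\subseteq C(T_n,\omega)$. Let $G'$ be induced by
  $T_1\cup C(T_1,\omega)$. A set of at most $d$ vertices that separates $T_1$
  from some $T_n$ in $G'$ is a gate avoiding~$T_0$, as desired. If there is
  none, then $G'$ contains $d+1$ disjoint $T_1$--$T_n$ paths for every~$n$.
  Cut them at their vertices in $\bigcup_iT_i$. The subpaths through the layer
  $C(T_i,\omega)-(T_{i+1}\cup C(T_{i+1},\omega))$ link one of finitely many
  possible sets of pairs in $T_i\cup T_{i+1}$. Using always the same subpaths
  for the same set of pairs, we may assume that all our paths lie in a
  subgraph that is finite in each layer. This subgraph is locally finite, and
  K\"onig's infinity lemma yields $d+1$ disjoint rays in it. They have tails in
  every $C(T_i,\omega)$ and thus belong to~$\omega$, a contradiction.

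  Now let $Q,Q'$ be two of the chosen $\omega$-rays, and let $q\in Q$. Fix
  $d+1$ disjoint paths from the part of $Q$ after $q$ to~$Q'$. A gate
  $S\ni q$ avoids one of them, which then lies in~$C(S)$. So $S$ meets $Q'$
  before the last of their endvertices.
\end{proof}

Thus there are countably many gates, and every finite set lies in $L(S)$ for
almost all gates~$S$. For gates of the same end write $S<S'$ if
$S'\subseteq C(S)$; then $G-C(S)\subseteq L(S')$. Given $S$, this holds for
almost all gates $S'$ of that end. It follows that only finitely many gates
come within a given distance of a given vertex.

Let $e\colon G\to H$ be an embedding between pure siblings, and let $S$ be an
$e(\omega)$-gate of~$H$. Lemma~\ref{kernel}(i) and the definition of a gate
give the following.
\claim{pull}{If $e(O)\subseteq L(S)$, which holds for almost all $S$, then
$T:=e^{-1}(S)$ is an $\omega$-gate, and $e(T)=S$, $e(L(T))\subseteq L(S)$ and
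$e(C(T))\subseteq C(S)$.}

For $S<S'$ put $I(S,S'):=C(S)\cap L(S')$. This graph contains the inner
vertices of all $S$--$S'$ paths, and each of its components has neighbours in
both $S$ and~$S'$. A set of at most $|S|$ of its vertices that meets all
$S$--$S'$ paths is a gate between $S$ and~$S'$. The \emph{open} and the
\emph{closed window} between $S$ and $S'$ are
\[
  W(S,S'):=G[S\cup I(S,S')\cup S']\quad\text{and}\quad
  W[S,S']:=G-L(S)-C(S').
\]
Write $S\ll S'$ if some gate between $S$ and $S'$ lies in a connected subgraph
of $I(S,S')$. Then $I(S,S')$ and both windows are connected. Again, given $S$,
this holds for almost all gates $S'$ of the same end.

A \emph{frame} $\Sigma$ is a union of gates, one for each top end; we compare
frames gate by gate. Let $L(\Sigma)$ be the component of $G-\Sigma$ that
contains~$O$. The \emph{open trunk} $W(\Sigma)$ is induced by
$L(\Sigma)\cup\Sigma$, and the \emph{closed trunk} $W[\Sigma]$ arises from $G$
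by deleting $C(S)$ for each gate $S$ of~$\Sigma$. Both are connected. If
$\Sigma<\Sigma'$ then $W[\Sigma]\subseteq L(\Sigma')$. So by
Lemma~\ref{kernel}(iii) all trunks, and hence all windows, have rank less
than~$\alpha$.

\medbreak
Let $f$ be a self-embedding of $G$ that fixes every top end. We call $f$ a
\emph{translation} if for some $\omega$ and $S$ the sets $f^n(S)$, $n\in\N$, are
distinct $\omega$-gates. We call $f$ \emph{elliptic} if, for every top
end~$\omega$, it permutes a cofinite set of $\omega$-gates with finite orbits.
An elliptic embedding has a \emph{periodic} vertex, one fixed by a positive
power of it. A translation has none, since embeddings do not increase
distances.

\begin{lemma}\label{dynamics}
  A self-embedding $f$ of $G$ that fixes every top end is elliptic or a
  translation.
\end{lemma}

\begin{proof}
  Call a gate $S$ \emph{good} if $f(O)\subseteq L(S)$, and in that case draw an
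  arrow from the gate $f^{-1}(S)$ to~$S$. In the resulting digraph all in- and
  out-degrees are at most~$1$, and almost all in-degrees equal~$1$. Suppose
  $f$ is neither elliptic nor a translation. Then there are distinct good gates
  $S_0,S_1,\dots$ of a top end $\omega$ with $f(S_{n+1})=S_n$. Put
  $C:=C(S_0)$.

  Let $M\subseteq C$ be connected and without an $\omega$-ray.
  By~\eqref{sep}, for all large $n$ we have $M\subseteq L(S_n)$, and hence
  $f^n(M)\subseteq L(S_0)$ by~\eqref{pull}. As $f$ is injective,
  \claim{wander}{$f^i(M)$ and $f^j(M)$ are disjoint whenever $|i-j|$ is large
  enough.}
  Choose $v$ with $v,f(v)\in C$, and a $v$--$f(v)$ path $P$ in~$C$.
  By~\eqref{wander}, the connected graph $\bigcup_nf^n(P)$ is infinite and
  locally finite. So it contains a ray, of an end $\omega'$ say. For every
  finite $Y$, almost all the $f^n(P)$ lie in $C(Y,\omega')$.

  Any $M$ as above can be extended by a path in $C$ so as to contain~$v$.
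  Hence~\eqref{wander} shows that $C(Y,\omega')$ contains infinitely many
  disjoint copies of~$M$. By Lemma~\ref{rank}(iii) it has larger rank
  than~$M$. As this holds for all $M$, the definition of the rank gives
  $\alpha=\rk(C)\le\rk(C(Y,\omega'))$. So $\omega'$ is a top end.

  Almost every $\omega'$-gate $S$ meets some $f^n(P)$. Following the arrows
  backwards from~$S$, we reach within $n$ steps a gate that is not good or
  meets~$P$. There are only finitely many such gates, so one of them starts an
  infinite directed path. Thus $f$ is a translation, a contradiction.
\end{proof}

By Lemma~\ref{kernel}(i), every self-embedding of $G$ has a power that fixes
all top ends. This power is elliptic if there is a periodic vertex, and a
translation if not.

\section{The proofs}\label{proofs}

From now on a graph carries finitely many \emph{colours}, which are indexed
subsets of its vertex set. We treat both versions of the theorems at once. In
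the weak version, embeddings preserve edges and colours; in the strong version
they also preserve their absence. Isomorphisms, siblings and twins are
understood accordingly, while ranks, kernels and gates refer to the underlying
graph.

For a finite set $Y\subseteq V(G)$, let $(G,Y)$ be obtained from $G$ by giving
each vertex of $Y$ a new colour of its own. We write the siblings of $(G,Y)$
as $(H,Y)$, so that embeddings between them fix $Y$ pointwise. The statement
we prove by induction is the following.

\begin{lemma}\label{mainlem}
  Let $G$ be a connected scattered graph with only finitely many connected
  twins, and let $Y\subseteq V(G)$ be finite. Then $(G,Y)$ has no connected
  twin, unless $Y=\emptyset$ and $G$ is a ray.
\end{lemma}

The exception is necessary. As Pouzet observed (see~\cite{ALTW}), a ray in
which every other vertex is coloured has exactly one connected strong twin.

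We first show how to pass from connected graphs to their disjoint unions. In
the next lemma, either all connected graphs are \emph{admissible}, or those
are that have a vertex with a colour from some fixed set of colours.

\begin{lemma}\label{sum}
  Let $\mathcal S$ be the class of those siblings of some scattered graph whose
  components are all admissible. Assume that $\mathcal S$ has only finitely
  many isomorphism types, and that Lemma~\ref{mainlem} holds for every
  component $C$ of a graph in~$\mathcal S$. Then no such $(C,Y)$, with $Y$
  finite, has a connected twin, and all graphs in $\mathcal S$ are isomorphic.
\end{lemma}

\begin{proof}
  Let $C$ be a component of $G\in\mathcal S$. Suppose $C$ has infinitely many
  connected twins~$C_i$. Replacing all components of $G$ that are siblings of
  $C$ by copies of $C_i$ then gives infinitely many non-isomorphic graphs
  in~$\mathcal S$, one for each~$i$. So Lemma~\ref{mainlem} applies to $C$, and
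  for the first assertion it remains to exclude that $C$ is a ray
  $v_0v_1\dots$ with a connected twin.

  In that case some shift $v_n\mapsto v_{n+t}$ with $t>0$ is an embedding.
  Choose $a$ so that all the paths $P_k:=v_a\dots v_{a+k}$ are admissible. The
  disjoint union of $C$ and $P_k$ embeds in~$C$, so adding finitely many
  components $P_k$ to $G$ yields a graph in~$\mathcal S$. Hence the number
  $\kappa_k$ of components of $G$ isomorphic to $P_k$ is infinite. For some $k$
  we have $\kappa_k\le\kappa_{k+1}$. Then the copies of $P_{k+1}$ can
  accommodate both themselves and the copies of~$P_k$. So for every $j\in\N$
  we may delete all but $j$ of the latter and stay in~$\mathcal S$, a
  contradiction.

  Now suppose that $G,H\in\mathcal S$, that $G$ has $\kappa$ components
  isomorphic to some graph~$A$, and that $H$ has fewer. Let $\phi\colon G\to H$
  and $\psi\colon H\to G$ be embeddings. Call a component \emph{large} if $A$
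  embeds in it but it does not embed in~$A$. As $A$ has no connected twin,
  $\phi$ maps each of the $\kappa$ components into a large component or into
  one isomorphic to~$A$. By Lemma~\ref{rank}(iii), no two go into the same
  component of the latter kind. So at least one goes into a large component,
  and $\kappa$ many do if $\kappa$ is infinite.

  Let $U$ be the union of the large components of~$G$. Then $\psi\phi$ embeds
  $U$ together with one copy of~$A$, or with $\kappa$ copies if $\kappa$ is
  infinite, in~$U$. If $\kappa$ is finite, we may therefore add any finite
  number of components $A$ to~$G$. If $\kappa$ is infinite, we may delete all
  but any finite number. In both cases $\mathcal S$ has infinitely many
  isomorphism types.
\end{proof}

Lemma~\ref{mainlem} implies Theorem~\ref{mainthm}. Part~(i) follows from
Lemma~\ref{sum} with all connected graphs admissible, and part~(ii) follows
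because an uncoloured ray has no connected twin.

\medbreak
We shall assemble isomorphisms from overlapping parts. Given
$Z\subseteq V(G)$, say that an induced subgraph \emph{surrounds} $z\in Z$ if it
contains every path that starts at $z$ and has no inner vertex in~$Z$.

\begin{lemma}\label{glue}
  Let $G$ and $H$ be connected, and let $\eta$ be a bijection between non-empty
  sets $Z\subseteq V(G)$ and $Z'\subseteq V(H)$. Assume that for every $z\in Z$
  there are $P$ surrounding~$z$, $P'$ surrounding~$\eta(z)$, and an isomorphism
  $\gamma_z\colon P\to P'$ that maps $Z\cap P$ onto $Z'\cap P'$ and agrees there
  with~$\eta$. Then $\eta$ extends to an isomorphism $G\to H$.
\end{lemma}

\begin{proof}
  The $\gamma_z$ show that $\eta$ is an isomorphism $G[Z]\to H[Z']$. For every
  non-empty $N\subseteq Z$ pick $z\in N$. Then $\gamma_z$ maps the components
  of $G-Z$ with neighbourhood $N$ bijectively to the components of $H-Z'$ with
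  neighbourhood~$\eta(N)$. Extend $\eta$ by $\gamma_z$ on these components.
\end{proof}

The main work concerns pure graphs. In the next four lemmas we assume that
\claim{hyp}{Lemma~\ref{mainlem} holds for all ranks less than $\alpha$, the
graph $G$ is pure of rank~$\alpha$, and $G_1,\dots,G_N$ are its connected
siblings up to isomorphism.}
The same is then true with any connected sibling in place of~$G$.

A \emph{piece} of $G$ is a pair $(P,T)$, where $P$ is a connected induced
subgraph of rank less than $\alpha$ and $T\subseteq V(P)$ is a finite set that
includes all vertices of $P$ with a neighbour outside~$P$. Trunks, and windows
between gates $S\ll S'$, are pieces with $T=\Sigma$ and $T=S\cup S'$,
respectively. A piece avoids $C(T,\omega)$ for every top end~$\omega$, so it
lies in $L(S)$ for almost all gates~$S$. If we replace disjoint pieces of $G$
by connected siblings of theirs, we obtain a connected sibling of~$G$, with
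embeddings in both directions that fix the sets $T$ and everything outside the
pieces.

Call a piece $(P,T)$ \emph{settled} if $P\subseteq M-Z$ for some piece $(M,Z)$
that has no connected twin. Our aim is to show that all pieces are settled.

\begin{lemma}\label{swap}
  Let $(P,T)$ be a settled piece of $G$.
  \begin{enumerate}
  \item If all components of $G-P$ have rank $\alpha$, then $(P,T)$ has no
    connected twin.
  \item Let $(P',Y)$ be a connected sibling of $(P,Y)$, where $Y$ is finite and
    $T\subsetneq Y$. If $P-T$ and $P'-T$ are connected, then $(P,Y)$ and
    $(P',Y)$ are isomorphic.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In~(i) put $Y:=T$ and let $(P',Y)$ be a connected sibling of $(P,Y)$. In both
  cases let $(M,Z)$ be as in the definition, and obtain $M'$ from $M$ by
  replacing $P$ with~$P'$. By Lemma~\ref{mainlem}, applied to $(M,Z)$, there is
  an isomorphism $M\to M'$ that fixes $Z\cup Y$ pointwise. It maps $P$
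  onto~$P'$. Indeed, in~(i) every component of $M-P$ meets~$Z$, as it would
  otherwise be a component of $G-P$ of small rank. So $P-T$ and $P'-T$ are the
  unions of the components of $M-T$ and $M'-T$ that avoid~$Z$. In~(ii) they are
  the components that contain $Y\sm T$.
\end{proof}

\begin{lemma}\label{far}
  Every top end $\omega$ of $G$ has a gate $S^*$ such that all pieces contained
  in $C(S^*)$ are settled.
\end{lemma}

\begin{proof}
  It suffices to find $S^*$ such that no piece $W[S^*,S']$ with $S^*\ll S'$ has
  a connected twin. If there is none, there are $\omega$-gates
  $S_1\ll S_1'<S_2\ll S_2'<\dots$ such that each of the disjoint pieces
  $W[S_n,S_n']$ has a connected twin, and hence, by~\eqref{hyp}, infinitely
  many. The graphs $G_j$ have only finitely many closed windows whose gates
  both come within distance $n+\dist_G(O,S_n')$ of the base. Choose a connected
  twin $(P_n,S_n\cup S_n')$ of the $n$th piece that is isomorphic to none of
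  these windows, however the vertices of their gates are named. Replace the
  $n$th piece by $P_n$ for every~$n$. This gives a connected sibling $H$, with
  embeddings $\phi\colon G\to H$ and $\psi\colon H\to G$ as above.

  Let $\theta\colon H\to G_j$ be an isomorphism, and let $n$ be large.
  By~\eqref{pull} for $\psi\theta^{-1}$, the sets $\theta(S_n)$ and
  $\theta(S_n')$ are gates of the end $\theta\phi(\omega)$, and
  $\theta(O)\subseteq L(\theta(S_n))$. Now $P_n$ arises from $H$ by deleting the
  component of $H-S_n$ that contains $O$ and the component of $H-S_n'$ in which
  $\phi(\omega)$ lives. So $\theta(P_n)=W[\theta(S_n),\theta(S_n')]$. As
  $\theta\phi$ does not increase distances, the distances of these gates from
  the base exceed $\dist_G(O,S_n')$ by at most a constant. This contradicts the
  choice of~$P_n$.
\end{proof}

The next lemma says that a translation forces $G$ to be periodic in both
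directions.

\begin{lemma}\label{trans}
  Assume that $G$ is not a ray and has a translation~$f$. Then some
  automorphism of $G$ agrees with a positive power of $f$ on some vertex, and
  all pieces of $G$ are settled.
\end{lemma}

\begin{proof}
  Let $S_n=f^n(S_0)$, $n\in\N$, be distinct $\omega$-gates, and put
  $d:=d(\omega)$. Dropping initial terms, we may assume that they all lie
  beyond the gate $S^*$ from Lemma~\ref{far} and, by~\eqref{pull}, that $f$ maps
  $L(S_n)$ into $L(S_{n+1})$ and $C(S_n)$ into $C(S_{n+1})$. Then $S_0\ll S_p$
  implies $S_n\ll S_{n+p}$ for all~$n$. Replacing $f$ by a power, we may thus
  assume that $S_n\ll S_{n+1}$ for all~$n$.

  Put $U_n:=W(S_n,S_{n+2})$. These are settled pieces, and
  $C(S_n)-C(S_{n+1})\subseteq I(S_n,S_{n+2})$. Call an embedding
  $U_n\to U_{n'}$ \emph{aligned} if it agrees with $f^{n'-n}$ on
  $S_n\cup S_{n+1}\cup S_{n+2}$. Thus $f$ induces aligned embeddings
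  $U_n\to U_{n+1}$.

  Write $H\le G$ if $H$ is a subgraph whose inclusion map is an embedding. To
  \emph{thin $G$ to $H$ on} a vertex set $D$ is to form the graph $H\cup(G-D)$
  in the weak version, and the subgraph of $G$ induced by its vertices in the
  strong version. The result lies between $H$ and $G$ and coincides with $H$
  on~$D$. Say that $U_n$ \emph{survives} in $H\le G$ if some embedding
  $U_n\to H$ fixes $S_n\cup S_{n+1}\cup S_{n+2}$ pointwise. As $I(S_n,S_{n+2})$
  is connected, the image of such an embedding lies in~$U_n$.

  We first show that
  \claim{back}{for almost all $n$ there is an aligned embedding
  $U_n\to U_{n-1}$.}
  Otherwise let $J$ be an infinite set of exceptions $n\ge2$, any two at least
  $5$ apart. For $A\subseteq J$ obtain $H_A$ by thinning $G$ to $f(G)$ on
  $\bigcup_{n\in A}I(S_{n-1},S_{n+3})$. This sibling of $G$ is connected, since
  every vertex outside the thinned set is still joined to some $S_n$ with
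  $n\ge1$, and these gates lie in~$f(G)$. Let $\theta_A$ be an isomorphism from
  $H_A$ to some~$G_j$. By~\eqref{pull}, almost every $S_n$ is a gate of $H_A$
  and is mapped by $\theta_A$ to a gate of~$G_j$.

  Identifying $J$ with $\mathbb Q$, we find an uncountable chain of subsets of
  $J$ any two of which differ infinitely. The $G_j$ have only countably many
  gates. So the chain has members $A\subsetneq B$ such that $\theta_A$ and
  $\theta_B$ map to the same $G_j$ and agree on some~$S_n$. Then
  $g:=\theta_B^{-1}\theta_A\colon H_A\to H_B\le H_A$ is a self-embedding of
  $H_A$ with a fixed vertex. By Lemma~\ref{dynamics}, almost all $S_n$ consist
  of periodic vertices of~$g$. For large $n\in B\sm A$ we have $U_n\le H_A$, and
  a power of $g$ shows that $U_n$ survives in~$H_B$, and hence in~$f(G)$.
  Applying $f^{-1}$ we contradict $n\in J$. This proves~\eqref{back}.

  \medbreak
  Dropping initial terms again, we obtain from~\eqref{back} and
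  Lemma~\ref{swap}(ii) aligned isomorphisms $U_n\to U_{n+1}$ for all $n\ge0$.
  Put $R_n:=G[S_n\cup C(S_n)]$. By Lemma~\ref{glue} there is an isomorphism
  $\sigma\colon R_0\to R_1$ that agrees with $f$ on all the~$S_n$. It maps the
  gates beyond $S_0$ bijectively to those beyond~$S_1$, and the open windows
  between them accordingly. A connected subgraph that meets $U_n$ lies in $U_n$
  or meets $S_n\cup S_{n+2}$. So Lemma~\ref{rank}(iii) implies that
  \claim{pack}{of any family of disjoint copies of $U_0$ in $G$, at most
  $(k+2)(d+1)$ meet a given union of $k$ consecutive graphs $U_n$.}

  Let $\mathcal W$ be the set of windows $W(T,T')$ with $S_0<T<T'$. The
  \emph{length} of such a window is the number of $n$ with $T<S_n<T'$. Up to
  powers of~$\sigma$ there are only finitely many windows of each length. For
  we can shift $T$ into the finite set of gates beyond $S_0$ but not
  beyond~$S_1$, and then the length leaves finitely many choices for~$T'$.

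  Write $W(T,T')\preceq W(S,S')$ if some embedding of the first window in the
  second maps $T,T'$ onto $S,S'$ in some order. Choose a window in $\mathcal W$
  whose gates are further apart than those of any window of length at most~$2$.
  The windows below it have length at least~$3$, and by~\eqref{pack} their
  lengths are bounded. So one of them, $W^\circ$ say, is minimal: it lies below
  every window of $\mathcal W$ that lies below it.

  Choose $\ell$ so that the gates of $W^\circ$ lie between $S_0$ and~$S_\ell$.
  Put $q:=(\ell+5)(d+1)$, $m:=3q-1$ and $W:=W(S_0,S_m)$. Then $W$ contains the
  $q$ disjoint \emph{blocks} $U_0,U_3,\dots,U_{3q-3}$. Fix a finite connected
  subgraph $F$ of $W$ that contains $S_0\cup\dots\cup S_m$. We claim that, for
  every $b>m$,
  \claim{survive}{if $H\le G$ and $e\colon W\to H$ is an embedding with
  $e(F)\subseteq I(S_m,S_b)$, then some $U_i\subseteq I(S_m,S_b)$ survives
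  in~$H$.}
  Pick a vertex of $F$ in each block, and consider their $q$ images. Let $n$ be
  least such that more than $d$ of these lie outside $C(S_n)$; then $n>m$.
  By~\eqref{pack}, at most $(\ell+3)(d+1)$ of them lie in
  $C(S_{n-1})-C(S_{n+\ell})$. So more than $d$ lie in $C(S_{n+\ell})$, and in
  particular $n+\ell<b$. Let $\sigma^n(W^\circ)=W(S,S')$, so that
  $S_n<S<S'<S_{n+\ell}$. A gate meets the images of at most $d$ blocks. Hence
  $e$ maps some block into $L(S)$ and some block into~$C(S')$.

  The chosen $\omega$-rays contain $d$ disjoint paths between these two blocks.
  The image of every path in $W$ from the first block to the second meets $S$,
  and later~$S'$. Hence $T:=e^{-1}(S)$ and $T':=e^{-1}(S')$ are gates between
  the two blocks, and $T<T'$ or $T'<T$. Let $W'\in\mathcal W$ be the open window
  between them. Every component of $W'-(T\cup T')$ has neighbours in both $T$
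  and~$T'$, so it is mapped into $I(S,S')$. Thus $e$ shows that
  $W'\preceq W(S,S')$. By minimality, $W(S,S')\preceq W'$.

  Composing the two embeddings gives a self-embedding $g$ of $W(S,S')$ that
  permutes $S\cup S'$ and is also an embedding into~$H$. Replacing $g$ by a
  power, we may assume that it fixes $S\cup S'$ pointwise. Taking preimages
  under $g$ then maps the finite set of gates between $S$ and $S'$ injectively
  to itself, so a further power fixes all these gates pointwise. They include
  three consecutive~$S_i$, and~\eqref{survive} follows.

  \medbreak
  Next we show that there is a $b>m$ such that
  \claim{gap}{for every connected sibling $H$ of $G$ with
  $G-I(S_m,S_b)\le H\le G$ there is an embedding $e\colon W\to H$ with
  $e(F)\subseteq I(S_m,S_b)$.}
  In any connected sibling $H$ of $G$, call a vertex \emph{marked} if it lies in
  $e(F)$ for some embedding $e\colon W\to H$. Consider a top end of~$H$. Suppose
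  that exactly one component of the graph induced by the marked vertices
  contains a ray of this end, and that there are other marked vertices. Then
  call the distance in $H$ between this component and the other marked vertices
  a \emph{gap} of~$H$. By~\eqref{hyp}, only finitely many numbers occur as gaps.
  Choose $b$ so that $b-m-2|F|$ exceeds $1$ and all of them.

  Suppose that $H$ violates~\eqref{gap}. Then every $e(F)$ meets $G-C(S_m)$ or
  $G-L(S_b)$; call its vertices \emph{left} or \emph{right} accordingly. Left
  and right vertices have distance at least $b-m-2|F|$, even in~$G$. There are
  left vertices, since $W\le H$. As $R_b\le H$, the graphs $\sigma^n(F)$ with
  $n\ge b$ consist of right vertices. Their union is connected and contains an
  $\omega$-ray and all $S_n$ with $n\ge b$. Every right $e(F)$ meets one of
  these~$S_n$: otherwise it would lie in a single~$U_n$, which would meet the
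  images of all $q$ blocks, contrary to~\eqref{pack}. So the right vertices form
  one component of the marked vertices, the only one with an $\omega$-ray. The
  $\omega$-rays in $H$ form a top end of~$H$, so $H$ has a gap of at least
  $b-m-2|F|$. This contradiction proves~\eqref{gap}.

  \medbreak
  Put $I:=I(S_m,S_b)$. The graph $G-I$ is the union of the connected graphs
  $G-C(S_m)$ and $G-L(S_b)$. Suppose first that some $f^k(G)$ avoids~$S_m$.
  Then it lies in $C(S_m)$, so $G$ embeds in~$C(S_b)$. Hence $G-I$ and a
  shortest $S_m$--$S_b$ path together induce a connected sibling of~$G$.
  By~\eqref{gap} and~\eqref{survive}, some $U_i$ embeds in a path. As the $U_n$
  are isomorphic, all vertices of $C(S_0)$ have degree at most $2$ in~$G$. Then
  $C(S_0)$ is a ray, and so is $G$, which embeds in it. This was excluded.

  So every $f^k(G)$ meets~$S_m$, and thinning $G$ to $f^k(G)$ on $I$ gives a
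  connected sibling. By~\eqref{gap} and~\eqref{survive}, some $U_i\subseteq I$
  survives in~$f^k(G)$. These graphs decrease as $k$ grows, so one $i$ works for
  all~$k$. We can therefore define disjoint $d$-sets $S_n:=f^n(S_0)$ for all
  $n\in\mathbb Z$, and we have embeddings $h_k\colon U_i\to G$ that agree with
  $f^{-k}$ on $S_i\cup S_{i+1}\cup S_{i+2}$.

  For $n=i-k<0$, the map $h_k$ shows that $S_{n+1}$ lies in one component of
  $G-(S_n\cup S_{n+2})$. Let $U_n$ be induced by this component and
  $S_n\cup S_{n+2}$. Then $h_k$ and $f^k$ are aligned embeddings between $U_i$
  and~$U_n$, and Lemma~\ref{swap}(ii) yields an aligned isomorphism. Applying a
  high power of $f$ shows that $U_n$ meets no $S_{n'}$ other than
  $S_n,S_{n+1},S_{n+2}$. By Lemma~\ref{glue}, the restriction of $f$ to
  $\bigcup_{n\in\mathbb Z}S_n$ extends to an automorphism $\tau$ of~$G$. Note
  that $G=\bigcup_nU_n$, that $\tau(U_n)=U_{n+1}$, and that $U_n$ and $U_{n'}$
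  are disjoint if $|n-n'|\ge3$.

  Finally, let $(P,T)$ be a piece. For large $t$, the connected graphs
  $\bigcup_{n\ge t}U_n$ and $\bigcup_{n\le-t}U_n$ avoid~$T$. Each contains
  infinitely many gates. For the second this is because $\tau^{-1}$ has no
  periodic vertex, so that a power of it is a translation. As $P$ avoids almost
  all gates, it avoids both graphs. Hence a power of $\tau$ maps $P$ into
  $C(S^*)$, and so $(P,T)$ is settled.
\end{proof}

\begin{lemma}\label{ell}
  If none of $G_1,\dots,G_N$ has a translation, then all pieces of $G$ are
  settled.
\end{lemma}

\begin{proof}
  Let $G'$ and $G''$ be connected siblings of~$G$. We first show that
  \claim{deep}{for every closed trunk $M$ of $G''$, only finitely many gates of
  $G'$ are mapped into $M$ by some embedding $G'\to G''$.}
  Let $g$ be an elliptic self-embedding of $G'$, and let $S$ be a gate. Let $Z$
  be the union of a $g$-orbit of gates that all lie beyond~$S$. Then
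  \[
    \dist(g(S),Z)\le\dist(S,Z)<\dist(L(S),Z),
  \]
  so $g(S)\not\subseteq L(S)$. There are finitely many bijections between the
  top ends of $G'$ and~$G''$. By taking powers we see that if one is induced by
  an embedding, then so is its inverse. So there are finitely many embeddings
  $h\colon G''\to G'$ such that for every $e\colon G'\to G''$ some $he$ fixes
  all top ends, and is therefore elliptic. By~\eqref{pull}, almost all gates $S$
  satisfy $h(M)\subseteq L(S)$ for all these~$h$. Such a gate has
  $e(S)\not\subseteq M$ for every~$e$, which proves~\eqref{deep}.

  Let $\Delta$ be the number of vertices in a frame. By Lemma~\ref{far}, each
  $G_j$ has a closed trunk $M_j$ such that all pieces disjoint from $M_j$ are
  settled. Choose a larger closed trunk $M_j'$ so that, at every top end, there
  are $\Delta+1$ disjoint connected windows between the gates of $M_j$
  and~$M_j'$. Let $\Sigma$ be a frame of $G$ none of whose gates is mapped into
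  $M_j'$ by any embedding $G\to G_j$, for any~$j$. By~\eqref{deep}, every piece
  lies in $W[\Sigma]-\Sigma$ for such a frame. So it suffices to show that
  $(W[\Sigma],\Sigma)$ has no connected twin.

  Suppose it has one. By~\eqref{hyp} it then has infinitely many. Let
  $(P,\Sigma)$ be any of them, and obtain $H$ from $G$ by replacing $W[\Sigma]$
  with~$P$. Let $\phi\colon G\to H$ and $\psi\colon H\to G$ be the associated
  embeddings, and $\theta\colon H\to G_j$ an isomorphism.

  Let $S$ be a gate of~$\Sigma$. Then $\theta(S)=\theta\phi(S)$ has a vertex $v$
  outside~$M_j'$. The graphs $\theta(C(S))$ and $\theta\phi(L(S))$ lie in
  distinct components of $G_j-\theta(S)$, and both are adjacent to every vertex
  of~$\theta(S)$. If $\theta(S)$ had a vertex $u\in M_j$, there would be a
  $u$--$v$ path through each of these components. Both paths would meet all the
  $\Delta+1$ windows between $u$ and~$v$. This is impossible, as one of these
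  windows avoids~$\theta(S)$. Hence $\theta(\Sigma)$ avoids~$M_j$.

  The piece $(\theta(P),\theta(\Sigma))$ has a connected twin, and the
  components $\theta(C(S))$ of its complement have rank~$\alpha$. By
  Lemma~\ref{swap}(i) it is not settled, so it meets~$M_j$. As $M_j$ is
  connected, it lies in $\theta(P)-\theta(\Sigma)$, and so does the base
  of~$G_j$. Thus $\theta(\Sigma)$ is a frame and $\theta(P)=W[\theta(\Sigma)]$.
  The embedding $\psi\theta^{-1}$ maps this frame into $W[\Sigma]$.
  By~\eqref{deep} there are only finitely many such frames, and hence only
  finitely many possibilities for $(P,\Sigma)$ up to isomorphism, a
  contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mainlem}]
  Let $(H,Y)$ be a connected sibling of $(G,Y)$, with embeddings
  $\phi\colon G\to H$ and $\psi\colon H\to G$ that fix $Y$ pointwise. Put
  $f:=\psi\phi$. If $G$ is finite, or if $G$ is a ray and $Y\ne\emptyset$, then a
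  power of $f$ is the identity and $\phi$ is an isomorphism. So let $G$ be
  infinite and not a ray. We use induction on $\alpha=\rk(G)$, and for each
  $\alpha$ we treat the pure graphs first.

  Let $G$ be pure, so that~\eqref{hyp} holds, and assume for the moment that all
  its pieces are settled. If $f$ has no periodic vertex, then $Y=\emptyset$ and a
  power of $f$ is a translation. By Lemma~\ref{trans}, some $\tau^{-1}f^p$ with
  an automorphism $\tau$ and $p\ge1$ has a fixed vertex, and we replace $\psi$
  by $\tau^{-1}f^{p-1}\psi$. So we may assume that $f$ has a periodic vertex. By
  Lemma~\ref{dynamics} there are frames $\Sigma_0<\Sigma_1<\dots$ that consist of
  periodic vertices, with $Y\subseteq L(\Sigma_0)$.

  For $n\ge1$ put $Z_n:=Y\cup\Sigma_0\cup\dots\cup\Sigma_n$. For a suitable $p$,
  the embedding $\psi_n:=f^{p-1}\psi$ inverts $\phi$ on~$Z_n$. Let $P_n$ be the
  subgraph of $H$ induced by $\phi(\Sigma_n)$ and the component of
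  $H-\phi(\Sigma_n)$ that contains $\phi(L(\Sigma_n))$. Then $\phi$ embeds
  $W(\Sigma_n)$ in~$P_n$, and every $\psi_k$ with $k\ge n$ embeds $P_n$ in
  $W(\Sigma_n)$. In particular, $P_n$ avoids $\phi(\Sigma_k)$ for $k>n$. By
  Lemma~\ref{swap}(ii) there is an isomorphism $W(\Sigma_n)\to P_n$ that agrees
  with $\phi$ on~$Z_n$. Lemma~\ref{glue}, with $Z=\bigcup_nZ_n$, now gives an
  isomorphism $(G,Y)\to(H,Y)$.

  By Lemma~\ref{trans}, this completes the proof for all pure graphs of rank
  $\alpha$ that have a translation. If $G$ has none, then neither has
  any~$G_j$, since that $G_j$ would be isomorphic to $G$ by the case just
  proved. So Lemma~\ref{ell} applies, and the pure case is complete.

  \medbreak
  Now let $K:=K(G)\ne\emptyset$. By Lemma~\ref{kernel}(i), $f$ permutes~$K$.
  Replacing $\psi$ by some $f^{p-1}\psi$ and renaming vertices, we may assume
  that $K(H)=K$ and that $\phi$ and $\psi$ fix $K\cup Y$ pointwise. Obtain $G'$
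  and $H'$ from $G-K$ and $H-K$ by adding the neighbourhood of each $x\in K$ as
  a new colour. Call a connected graph admissible if one of its vertices has a
  new colour.

  If we add $K$ back to a sibling of $G'$ with admissible components, we obtain
  a connected sibling of $G$ with kernel~$K$. As $K$ is finite, $G'$ therefore
  has only finitely many such siblings. By Lemma~\ref{kernel}(ii), their
  components are pure or have smaller rank. So Lemma~\ref{sum} applies, and
  every isomorphism type of component occurs equally often in $G'$ and in~$H'$.
  The embeddings $\phi$ and $\psi$ pair the finitely many components of $G'$
  that meet $Y$ with those of~$H'$. By Lemma~\ref{sum}, paired components have
  an isomorphism that fixes their vertices in~$Y$. Among the remaining
  components every type still occurs equally often. Hence $(G,Y)$ and $(H,Y)$
  are isomorphic.
\end{proof}

It remains to prove Theorem~\ref{countthm}. Write $G\equiv_\beta H$ if $G$ and
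$H$ satisfy the same infinitary sentences of quantifier rank at most~$\beta$,
and likewise for graphs with distinguished finite tuples. Let $\omega_0$ denote
the first infinite ordinal. We use two standard facts; see~\cite{Gao}. If
$G\equiv_{\beta+\omega_0}H$, then for every finite tuple $X$ in $G$ there is a
tuple $X'$ in $H$ with $(G,X)\equiv_\beta(H,X')$. And for countable~$\beta$, the
relation $\equiv_\beta$ is Borel on the space of graphs with vertex set~$\N$.

Countable scattered graphs have countable rank, by induction. Indeed, in a
pure graph every connected subgraph without a ray of a top end lies,
by~\eqref{sep}, in one of the countably many closed trunks; and the general
case follows by Lemma~\ref{kernel}(ii).

\begin{lemma}\label{scott}
  For every countable ordinal $\alpha$ there is a countable ordinal $\beta$ such
  that any countable graphs $G\equiv_\beta H$, with $G$ scattered of rank at
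  most~$\alpha$, are isomorphic.
\end{lemma}

\begin{proof}
  For $\alpha=0$ take $\beta=\omega_0$. Let $\alpha>0$, and let $\beta_0$ work
  for all smaller ranks. Being joined by a path that avoids given vertices is
  expressible with quantifier rank~$\omega_0$. So there is a countable
  $\delta>\omega_0$ such that $(G,X)\equiv_\delta(H,X')$ implies the following.
  Corresponding vertices of $X$ and $X'$ have the same distances. For
  $Y\subseteq X$ and $x\in X\sm Y$, the component of $G-Y$ containing $x$ is
  $\equiv_{\beta_0}$-equivalent to the corresponding component in~$H$, even when
  the vertices of $X$ and their neighbourhoods are added as colours. If the
  former has rank less than~$\alpha$, the two are therefore isomorphic.

  Let $G\equiv_{\delta+\omega_0+\omega_0}H$, and assume first that $G$ is pure.
  Then $H$ is connected. Choose $O'$ with
  $(G,O)\equiv_{\delta+\omega_0}(H,O')$, and frames $\Sigma_0<\Sigma_1<\dots$
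  of~$G$, viewed as tuples. Suppose that a tuple $\Sigma$ satisfies
  $(G,O,\Sigma)\equiv_\delta(G,O,\Sigma_n)$. Then the component of $G-\Sigma$
  containing $O$ has rank less than~$\alpha$, so $\Sigma$ meets all the chosen
  rays. As there are $|\Sigma|$ of these, disjoint outside~$O$, all vertices of
  $\Sigma$ lie on them, at prescribed distances from~$O$. So for each $n$ there
  are only finitely many such tuples in~$G$, and hence only finitely many
  corresponding tuples in~$H$. By K\"onig's infinity lemma there are
  $\Sigma_0',\Sigma_1',\dots$ with
  \[
    (G,O,\Sigma_0,\dots,\Sigma_n)\equiv_\delta(H,O',\Sigma_0',\dots,\Sigma_n')
    \quad\text{for all }n.
  \]
  Consider the subgraph of $H$ induced by $\Sigma_n'$ and the component of
  $H-\Sigma_n'$ containing~$O'$. It avoids $\Sigma_k'$ for $k>n$, and
  $W(\Sigma_n)$ has an isomorphism onto it that takes $\Sigma_k$ to $\Sigma_k'$
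  for $k\le n$. By Lemma~\ref{glue}, $G$ and $H$ are isomorphic.

  For general $G$, increase $\beta_0$, and $\delta$ with it, so as to cover the
  pure graphs of rank $\alpha$ as well. Choose $K'$ with
  $(G,K(G))\equiv_{\delta+\omega_0}(H,K')$, and colour $G-K(G)$ and $H-K'$ with
  the neighbourhoods of the deleted vertices. By Lemma~\ref{kernel}(ii), any
  finitely many components of one of these graphs are isomorphic to distinct
  components of the other. As both graphs are countable, each type of component
  occurs equally often in them. So $G$ and $H$ are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{countthm}]
  Let $G$ be countably infinite and scattered. Its siblings with vertex set
  $\N$ form an analytic set, and so do the connected ones. They all have the
  rank of~$G$. By Lemma~\ref{scott}, isomorphism therefore agrees on these sets
  with a Borel equivalence relation. Silver's theorem~\cite{Silver} says that a
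  Borel equivalence relation on a Polish space has countably many or
  $2^{\aleph_0}$ classes. The same then holds on non-empty analytic subsets,
  these being continuous images of Polish spaces. Theorem~\ref{mainthm} excludes
  a finite positive number of twins.
\end{proof}

\end{document}
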